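\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dH}{\,d\mathscr{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Minimax Estimation of Minkowski Functionals of Level Sets\\ from Sequential Noisy Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study the estimation of the surface area and the higher Minkowski functionals of a level set of a function on $\R^d$, from $n$ noisy evaluations at sequentially chosen points. We find the minimax rate in every dimension and for every H\"older smoothness $s>1$, up to constants when $s\ne2$ and up to a logarithmic factor when $s=2$. The exponents do not depend on $d$. Each of these functionals can be estimated at the rate $n^{-1/2}$ if and only if $s>2$, whatever the degree of its integrand in the curvatures. No design fixed in advance attains this rate. For $s<2$ the rate for the $j$th functional is $n^{-\{(j+1)s-2j\}/(2s)}$ whenever the exponent is negative, and otherwise no uniformly consistent estimator exists. For the Willmore energy the threshold moves from $2$ to $4$.
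\end{abstract}

\section{Introduction}

Let $f$ be a function on $\R^d$, $d\ge2$, whose level set $\M=\{x:f(x)=0\}$ is a compact hypersurface. Its Minkowski functionals are, up to normalization,
\begin{equation}\label{Wj}
W_j(f)=\int_{\M}\sigma_{j-1}\dH,\qquad j=1,\dots,d-1,
\end{equation}
where $\sigma_k$ is the $k$th elementary symmetric function of the principal curvatures and $\mathscr H$ is surface measure. Thus $W_1$ is the surface area and $W_2$ is the total mean curvature. We observe
\begin{equation}\label{model}
Y_i=f(X_i)+\xi_i,\qquad i=1,\dots,n,
\end{equation}
where each query $X_i$ may be chosen after the earlier responses have been seen. We ask how accurately $W_j(f)$ can be estimated.

Minkowski functionals are standard summaries of shape; see Kerscher (2000) for their use in cosmology. Model (\ref{model}) describes a noisy simulator or instrument that can be run at any input. Sequential designs for locating a level set, or for estimating the volume it encloses, are developed in Bect et al.\ (2012) and Lyu et al.\ (2021).

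The existing theory for surface integrals concerns data collected passively. Cuevas et al.\ (2007), Jim\'enez and Yukich (2011) and Arias-Castro and Rodr\'iguez-Casal (2017) estimate integrals over the boundary of a sampled body. For level sets of a density of smoothness $s$, Qiao (2021) obtains the rate $n^{-s/(2s+1)}$ for surface integrals with a known integrand when $s\ge d+1$. The preprint version of that paper also treats plug-in estimators of (\ref{Wj}) and of the Willmore energy, with slower rates. Chen and Gao (2026) prove that $n^{-s/(2s+1)}$ is a lower bound for surface integrals under random sampling. So the parametric rate is out of reach in these models, and the smoothness required by the known upper bounds grows with $d$.

Sequential designs are known to give dimension-free exponents for targets attached to one point, such as the maximizer of $f$ (Polyak and Tsybakov, 1990; see also Belitser et al., 2012). They do not do so for the recovery of a whole boundary (Castro and Nowak, 2008). A surface integral lies between these cases: it is a single number, but it depends on derivatives of the entire boundary. To our knowledge its optimal sequential rate has not been determined, even for the length of a planar contour, and it has not been known whether $n^{-1/2}$ is attainable.

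We answer these questions for all the functionals (\ref{Wj}). The rate $n^{-1/2}$ is attainable exactly when $s>2$, for every $j$ and $d$. For $s<2$ we find the exact order of the risk. At $s=2$ we prove that a logarithmic loss is unavoidable, but our upper and lower bounds there differ by a factor $(\log n\,\log\log n)^{1/2}$.

Our estimators combine three known ideas. The first is to split the error of a plug-in surface integral into a curvature-weighted linear term and a remainder that is quadratic in the gradient error, as Qiao (2021) does for known integrands. We use an exact form of this splitting for all $W_j$, derived from the variation formulas of Reilly (1973). The second is multilevel Monte Carlo (Heinrich, 2001; Giles, 2008). The third is to locate a boundary by line searches (Castro and Nowak, 2008). The lower bound at $s=2$ uses perturbations with hidden signs at many scales. Related priors are used for nested expectations by Nguyen (2026), building on Lee and Valiant (2021). There the scales belong to separate scenarios, whereas ours are superposed at each point, so that one query sees all of them.

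The rest of this section gives notation and assumptions. Section~\ref{secW} contains the main result, Theorem~\ref{main}, and the construction of the estimators. Section~\ref{secWill} treats the Willmore energy, and Section~\ref{secdisc} lists what remains open. All proofs are in Section~\ref{secproof}.

\subsection{Notation and geometric concepts}

Let $B_R$ be the closed ball of radius $R$ about the origin. For a cube $Q$, let $aQ$ be the concentric cube dilated by $a$. Let $\|f\|_s$ be the maximum of the sup norms of $D^kf$, $0\le k\le\lceil s\rceil-1$, and the H\"older constant of order $s-\lceil s\rceil+1$ of $D^{\lceil s\rceil-1}f$. In particular $\|f\|_2$ is the $C^{1,1}$ norm. Positive constants $c,C$ depend only on $s$, $d$, the functional, and the constant $L$ below. All bounds are asserted for $n$ large enough.

A smooth function $g$ is \emph{regular} if it is positive on $\partial B_4$ and $\nabla g\neq0$ on $\M(g)=\{x\in B_4:g(x)=0\}$. We orient $\M(g)$ by $\nu=\nabla g/|\nabla g|$. The shape operator $S$ is the restriction of $D\nu$ to the tangent space, and $\sigma_k=\sigma_k(S)$, with $\sigma_0=1$ and $\sigma_d=0$. A \emph{curvature integral} is a functional $I(g)=\int_{\M(g)}\Phi\dH$, where $\Phi$ is a polynomial in $\sigma_1,\dots,\sigma_{d-1}$.

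\subsection{Assumptions and their discussion}

\noindent{\bf Assumptions:}

\noindent(D) The $\xi_i$ are independent standard normal variables. Each $X_i\in\R^d$ is a measurable function of the earlier data and of auxiliary randomness that is independent of the noise.

\noindent(F1) $f$ is infinitely differentiable and $\|f\|_s\le L$, where $s>1$.

\noindent(F2) $|f|+|\nabla f|\ge1/L$ on $\R^d$, and $f\ge1/L$ outside $B_3$.

\medskip
Let $\mathcal F(s,L)$ be the class defined by (F1) and (F2). The minimax risk is
\[
R_n(I)=\inf\ \sup_{f\in\mathcal F(s,L)}\big\{\E(\wh I-I(f))^2\big\}^{1/2},
\]
where the infimum is over all designs satisfying (D) and all estimators $\wh I$.

\medskip
\noindent{\bf Discussion of the assumptions:}

\noindent1. Infinite differentiability serves only to define the curvatures classically. No derivative of order above $s$ is assumed to be uniformly bounded. For $s<2$ the curvatures are unbounded over the class.

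\noindent2. Assumption (F2) says that zero is a uniformly regular value. The set $\M$ need not be connected, convex or a graph.

\noindent3. The lower bounds require $L\ge L_0(s,d)$, so that the class contains some fixed test functions. We assume this throughout.

\section{Estimation of Minkowski functionals}\label{secW}

\begin{theorem}\label{main}
Let $d\ge2$ and $1\le j\le d-1$.\\
(i) If $s>2$, then $R_n(W_j)\asymp n^{-1/2}$.\\
(ii) If $s=2$, then
\[
c\Big(\frac{\log n}{n\log\log n}\Big)^{1/2}\le R_n(W_j)\le C\,\frac{\log n}{\sqrt n}.
\]
(iii) If $2j/(j+1)<s<2$, then $R_n(W_j)\asymp n^{-\{(j+1)s-2j\}/(2s)}$.\\
(iv) If $1<s\le2j/(j+1)$, then $R_n(W_j)\ge c$.\\
In particular, $R_n(W_j)=O(n^{-1/2})$ if and only if $s>2$.
\end{theorem}

\begin{remark}{\em
a) For the surface area the rate is $n^{-\min\{1/2,\,(s-1)/s\}}$ for all $s>1$, $s\ne2$. The total mean curvature can be estimated consistently as soon as $s>4/3$. The exponent $2j/(j+1)$ is the same as the critical smoothness for the distributional Hessian determinant in $j+1$ variables (Baer and Jerison, 2015).

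b) Sequential choice is essential. Suppose the design is fixed in advance, and let $h=n^{-1/(2s+1)}$. For some $R\in[1,2]$ the shell $\{||x|-R|\le h\}$ contains at most $Cnh$ design points in expectation. Take $f$ equal to $|x|-R$ near this shell, and add a radial bump of height $h^s$ supported in it. The Kullback--Leibler divergence is at most $Cnh^{2s+1}=C$, while $W_j$, a positive multiple of the radius to the power $d-j$, changes by at least $ch^s$. Hence no such design beats $n^{-s/(2s+1)}$.

c) At $s=2$, Lemma~\ref{variation} shows that $W_j$ is Lipschitz for the sup norm, so the usual two-point comparison gives only $n^{-1/2}$. The loss in (ii) is an effect of many scales acting together.
}\end{remark}

Here is the heuristic behind the rates. Resolving $f$ to accuracy $r^s$ on one ball of radius $r$ costs about $r^{-2s}$ queries. Covering $\M$ with such balls brings in a factor $r^{-(d-1)}$, but we do not have to cover it. The change of $W_j$ between two resolutions is the integral of a small local quantity, so it can be estimated from a few balls placed at random. At the finest affordable scale, $r=n^{-1/(2s)}$, a bounded number of balls is used. The error is then the effect on $W_j$ of ripples of width $r$ and height $r^s$.

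\subsection{Variation formulas}

We need the local quantity to be small at each point, and not only after integration. This is what the following formulas provide. Let $g_t=g+tv$ be regular for $0\le t\le1$. We consider curvature integrals for which
\begin{equation}\label{var}
\frac{d}{dt}I(g_t)=\int_{\M(g_t)}w(g_t)\,v\dH,\qquad
\frac{d^2}{dt^2}I(g_t)=\int_{\M(g_t)}q(g_t,v)\dH,
\end{equation}
where $w(g)$ and $q(g,v)$ depend at each point on finitely many derivatives of their arguments at that point. In the following conditions $A\ge1$ and $0<r\le1$ are arbitrary, and $p$ is a constant. Both conditions concern a point at which $|\nabla g|$ is at least a fixed positive constant, on which $C$ may depend.

\medskip
\noindent(V1) For some $\beta\in(0,s]$: if $|D^kg|\le A(1+r^{s-k})$ for $1\le k\le5$, then $|w(g)|\le CA^pr^{\beta-s}$.

\noindent(V2) For some $\beta'>s$: if $|D^kg|\le A(1+r^{2(s-k)})$ for $1\le k\le5$ and $|D^kv|\le Ar^{s-k}$ for $0\le k<s$, then $|q(g,v)|\le CA^pr^{\beta'}$.

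\begin{lemma}\label{variation}
The functional $W_j$ satisfies (\ref{var}) with $w(g)=-j\sigma_j/|\nabla g|$. If $s>2j/(j+1)$, it satisfies (V1) with $\beta=\min\{s,(j+1)s-2j\}$. If $s>2$, it satisfies (V2) with $\beta'=2s-2$.
\end{lemma}

Although the integrand of $W_j$ contains second derivatives when $j\ge2$, its second variation involves only first derivatives of $v$. This is why the threshold in Theorem~\ref{main} does not depend on $j$.

\subsection{Local approximation and random segments}

Let $r_l=2^{-l}$, $K_l=\lceil r_l^{-2s}\rceil$, and
\[
l_0=\Big\lfloor\frac{\log_2n}{2s+d}\Big\rfloor,\qquad l_1=\Big\lfloor\frac{\log_2n}{2s}\Big\rfloor .
\]
Imagine a \emph{table} that holds, for each $l_0\le l\le l_1$ and each $y\in r_l\mathbb Z^d$, the average $f(y)+e_l(y)$ of $K_l$ queries at $y$. The errors $e_l(y)$ are independent centered normal variables of variance at most $r_l^{2s}$. The queries for an entry are made only when that entry is first read. This does not change the distribution of anything we compute, and most entries are never read.

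Fix $\Psi\in C_c^\infty(\R^d)$ such that $\sum_{k\in\mathbb Z^d}P(k)\Psi(x-k)=P(x)$ for all polynomials $P$ of degree at most $\lceil s\rceil$. Define
\[
f_l(x)=\sum_{y\in r_l\mathbb Z^d}f(y)\Psi\Big(\frac{x-y}{r_l}\Big),\qquad
\wh f_l(x)=f_l(x)+\sum_{y\in r_l\mathbb Z^d}e_l(y)\Psi\Big(\frac{x-y}{r_l}\Big).
\]
Let $\Psi$ be supported in $B_{C_0}$, and put $\zeta_l(z)=1+\max\{r_l^{-s}|e_l(y)|:|y-z|\le(C_0+3)r_l\}$.

\begin{lemma}\label{approx}
Such a function $\Psi$ exists. For $|x-z|\le3r_l$,
\begin{align*}
|D^k(\wh f_l-f)(x)|&\le C\zeta_l(z)\,r_l^{s-k}, &&0\le k<s,\\
|D^k\wh f_l(x)|&\le C\zeta_l(z)\,(1+r_l^{s-k}), &&0\le k\le5.
\end{align*}
The same bounds hold for $f_l$ with $\zeta_l$ replaced by $1$. Also $f_l\to f$ in $C^2(B_4)$.
\end{lemma}

Let $\mathcal E$ be the event that $|e_l(y)|\le r_l^s\log n$ for all entries with $y\in B_5$. Its complement has probability smaller than any power of $n$. Call a function \emph{close} if it is a convex combination of $f$, the $f_l$ with $l\ge l_0$, and the $\wh f_l$ with $l_0\le l\le l_1$.

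We first read all entries of level $l_0$ in $B_5$, which costs at most $Cn$ queries. Tile $\R^d$ by half-open cubes of a small fixed side $\rho=\rho(s,d,L)$. A cube $Q$ with center $x_Q$ is \emph{active} if it meets $B_3$ and $|\wh f_{l_0}(x_Q)|\le1/(4L)$. Let $N$ be the number of active cubes.

A \emph{random segment} is drawn as follows. Choose an active cube $Q$ uniformly, and let $i$ maximize $|\partial_i\wh f_{l_0}(x_Q)|$. Take the line in the $i$th coordinate direction through a uniform point of $Q$, and let $\Gamma$ be its intersection with $5Q$. The segment is \emph{retained} if $\wh f_{l_0}$ has a zero on $\Gamma\cap3Q$. If it is retained and $g$ has a unique zero $z(g)$ on $\Gamma$, put
\[
\langle G,g\rangle=N\rho^{d-1}\,\mathbf 1\{z(g)\in Q\}\;G\,\frac{|\nabla g|}{|\partial_ig|}\Big|_{x=z(g)} .
\]
For a segment that is not retained, put $\langle G,g\rangle=0$.

\begin{lemma}\label{segment}
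On $\mathcal E$ the following hold for every close $g$.\\
(i) The function $g$ is regular and has a unique zero on each retained segment. Moreover $|\langle G,g\rangle|\le C|G(z(g))|$, and for continuous $G$, which may depend on the table,
\[
\E\{\langle G,g\rangle\mid\text{table}\}=\int_{\M(g)}G\dH .
\]
(ii) If $g$ is a convex combination of approximants of levels at least $l$, then $|z(g)-z(f)|\le Cr_l^s\log n$.\\
(iii) Given a retained segment and $l\le l_1$, at most $Cr_l^{-2s}$ queries determine each $\wh f_k$, $l_0\le k\le l$, on the ball of radius $3r_k$ about $z(f)$. The bound on the number of queries also holds off $\mathcal E$.\\
In addition, for every $p$ we have $\E\{\mathbf 1_{\mathcal E}\mathbf 1_{\rm retained}\,\zeta_l(z(f))^p\}\le C_p$.
\end{lemma}

\subsection{Two multilevel estimators}

For levels $l<l'$ write $v=\wh f_{l'}-\wh f_l$ and $g_t=\wh f_l+tv$. Each copy of a variable defined below uses a new independent segment and the same table.

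\medskip
\noindent{\bf Dyadic estimator.} For $l'=l+1$ let
\[
Z_l=\int_0^1\langle w(g_t)v,\,g_t\rangle\,dt .
\]
Put $a_l=2^{-(s-\beta)(l_1-l)}$ if $\beta<s$, and $a_l=1/l_1$ if $\beta=s$. The estimator is $I(\wh f_{l_0})$ plus the sum, over $l_0\le l<l_1$, of the average of $\lceil a_lnr_l^{2s}\rceil$ copies of $Z_l$.

\medskip
When $\beta=s$, every level contributes equally to the error of this estimator. The second estimator avoids the resulting logarithm by using a bounded number of levels.

\medskip
\noindent{\bf Accelerated estimator.} Fix $\kappa$ with $1<\kappa<\min\{2,\beta'/s\}$. Starting from $l=l_0$, pass from $l$ to $l'=\min\{\lfloor\kappa l\rfloor,l_1\}$ until $l_1$ is reached. On a retained segment let $\bar Y$ and $\bar Y'$ be averages of $K_l$ and $K_{l'}$ fresh queries at the point $z(\wh f_l)$. Define
\begin{align*}
Z_l'&=\langle w(\wh f_l)\,\bar Y,\,\wh f_l\rangle,\\
Z_l''&=\langle w(\wh f_l)\,(\wh f_{l'}-\bar Y'),\,\wh f_l\rangle+\int_0^1(1-t)\,\langle q(g_t,v),\,g_t\rangle\,dt,
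\end{align*}
where only the queries needed for the variable in question are made. The estimator is $I(\wh f_{l_0})$ plus, for each step, the average of $\lceil nr_l^{2s}\rceil$ copies of $Z_l'$ and the average of $\lceil nr_{l'}^{2s}\rceil$ copies of $Z_l''$.

\medskip
Any quantity that cannot be computed is set to zero. Both estimators are truncated to $[-n^{C_1},n^{C_1}]$ for a large constant $C_1$.

\begin{theorem}\label{upper}
Let $I$ be a curvature integral satisfying (\ref{var}) and (V1).\\
(i) The dyadic estimator makes at most $Cn$ queries. Uniformly over $\mathcal F(s,L)$, its root mean squared error is at most $Cn^{-\beta/(2s)}$ if $\beta<s$, and at most $Cn^{-1/2}\log n$ if $\beta=s$.\\
(ii) If $s>2$, $\beta=s$ and (V2) holds, the accelerated estimator makes at most $Cn$ queries and has root mean squared error at most $Cn^{-1/2}$.
\end{theorem}

Replacing $n$ by $\lfloor n/C\rfloor$ gives procedures that respect a budget of $n$ queries and have the same rates.

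\subsection{Lower bounds}

\begin{theorem}\label{lower}
For all $s>1$ and $1\le j\le d-1$,
\[
R_n(W_j)\ge c\max\big\{n^{-1/2},\ n^{-\{(j+1)s-2j\}/(2s)}\big\}.
\]
\end{theorem}

\begin{theorem}\label{critical}
For $s=2$ and $1\le j\le d-1$, we have $R_n(W_j)\ge c\{\log n/(n\log\log n)\}^{1/2}$.
\end{theorem}

Theorem~\ref{critical} rests on the following observation. One can superpose $J$ generations of ripples, each with curvature of order $J^{-1/2}$ and with random signs, and keep the total curvature bounded. Changing the amplitude of every generation by $n^{-1/2}$ then changes $W_j$ by about $(J/n)^{1/2}$. A query is informative about a generation only after the local sign has been learned and before the local amplitude has been learned. We arrange that this happens for at most one generation at a time.

Theorem~\ref{main} follows at once from Lemma~\ref{variation} and Theorems~\ref{upper}--\ref{critical}.

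\section{Estimation of the Willmore energy}\label{secWill}

The threshold $s=2$ is not shared by all curvature integrals. Consider the Willmore energy $\mathscr W(f)=\int_{\M}\sigma_1^2\dH$.

\begin{theorem}\label{willmore}
For every $d\ge2$, we have $R_n(\mathscr W)\asymp n^{-1/2}$ if $s>4$, $R_n(\mathscr W)\asymp n^{-(s-2)/s}$ if $2<s<4$, and $R_n(\mathscr W)\ge c$ if $1<s\le2$. If $s=4$, then $cn^{-1/2}\le R_n(\mathscr W)\le Cn^{-1/2}\log n$.
\end{theorem}

\begin{remark}{\em
For $d\ge4$, both $W_3$ and $\mathscr W$ have integrands that are quadratic in the curvatures. When $2<s<4$, the first can be estimated at the parametric rate and the second cannot.
}\end{remark}

\section{Discussion}\label{secdisc}

We have determined the order of the sequential minimax risk for the Minkowski functionals (\ref{Wj}) when $s\ne2$, and for the Willmore energy when $s\ne4$. At these two critical values the exact logarithmic factor remains open. The dimension does not enter the exponents, but it does enter our constants, which we have not tried to optimize. Our estimators use $s$ and $L$, and we have not studied adaptation to them.

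\section{Proofs}\label{secproof}

\noindent{\bf Proof of Lemma~\ref{variation}}

Suppose closed hypersurfaces move with normal velocity $\varphi$. Along the normal trajectories (Reilly, 1973),
\begin{equation}\label{reilly}
\partial_t(d\mathscr H)=\sigma_1\varphi\dH,\qquad
\partial_t\sigma_j=-\operatorname{div}_\M(T_{j-1}\nabla_\M\varphi)-\{\sigma_1\sigma_j-(j+1)\sigma_{j+1}\}\varphi
\end{equation}
for $j\ge1$, where $T_{j-1}=\sum_{i=0}^{j-1}(-1)^i\sigma_{j-1-i}S^i$. Integrating gives
\begin{equation}\label{first}
\frac{d}{dt}\int\sigma_{j-1}\dH=j\int\sigma_j\varphi\dH .
\end{equation}
For $\M(g_t)$ the velocity is $\varphi=-v/|\nabla g_t|$, which gives the formula for $w$. Since $|S|\le C|D^2g|/|\nabla g|$, the hypothesis of (V1) implies $|w|\le CA^j(1+r^{s-2})^j\le CA^jr^{\beta-s}$.

Differentiating (\ref{first}), using (\ref{reilly}) and integrating by parts, we obtain (\ref{var}) with
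\[
q=j\big\{\nabla_\M\varphi\cdot T_{j-1}\nabla_\M\varphi+(j+1)\sigma_{j+1}\varphi^2+\sigma_j\dot\varphi\big\},
\]
where
\[
\dot\varphi=(\partial_t+\varphi\,\partial_\nu)\varphi=-\varphi\,\frac{2\,\partial_\nu v+\varphi\,D^2g_t(\nu,\nu)}{|\nabla g_t|}.
\]
Also $|\nabla_\M\varphi|\le C(|\nabla v|+|v||D^2g_t|)$. If $s>2$, the hypothesis of (V2) gives $|D^2g|\le2A$. Hence $|q|\le CA^{j+1}(|v|+|\nabla v|)^2\le CA^{j+3}r^{2s-2}$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{approx}}

Take $\eta\in C_c^\infty$ with $\sum_k\eta(x-k)=1$. Given data on $\mathbb Z^d$, let $P_k$ be their tensor product Lagrange interpolant on $k+\{0,\dots,\lceil s\rceil\}^d$. The map from the data to $\sum_k\eta(x-k)P_k(x)$ is linear and local, commutes with integer shifts, and reproduces the required polynomials. Its value at a unit mass at the origin is $\Psi$.

Fix $x$, and let $P$ be the Taylor polynomial of $f$ at $x$ of degree $\lceil s\rceil-1$. Then $|f-P|\le Cr_l^s$ at the boundedly many grid points that affect $f_l$ near $x$. Since $P$ is reproduced, $|D^k(f_l-P)(x)|\le Cr_l^{s-k}$. Now $D^kP(x)=D^kf(x)$ for $k<s$, and $D^kP=0$ for $k\ge s$. This proves the bounds for $f_l$. The noise contributes at most $C\zeta_l(z)r_l^{s-k}$ to the $k$th derivative. Finally, the same argument with the quadratic Taylor polynomial of the smooth function $f$ gives $\|f_l-f\|_{C^2(B_4)}=O(r_l)$, with a constant depending on $f$. \hfill$\square$

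\bigskip
\noindent{\bf Proof of Lemma~\ref{segment}}

On $\mathcal E$, Lemma~\ref{approx} gives $\|g-f\|_{C^1(B_4)}\le Cr_{l_0}^{s-1}\log n=o(1)$ for all close $g$. By (F2), $g$ is regular and $\M(g)\subset B_3$.

Let $c_0=1/(2L\sqrt d)$. Choose $\rho$ so small that, for every $Q$ meeting $B_3$, we have $5Q\subset B_4$, and the oscillations of $f$ and $\nabla f$ on $5Q$ are at most $1/(8L)$ and $c_0/4$. Then every cube meeting $\M(g)$ is active. In an active cube $|f(x_Q)|\le1/(2L)$, so some partial derivative of $f$ at $x_Q$ has modulus at least $c_0$. Hence, for the selected $i$, all close functions satisfy $|\partial_ig|\ge c_0/2$ on $5Q$, with a common sign.

It follows that the zeros of close functions on $\Gamma$ are unique. If one close function vanishes in $\Gamma\cap3Q$, all of them vanish on $\Gamma$, at points within $o(1)$ of each other. If one vanishes in $\Gamma\cap Q$, the segment is retained. Thus $\M(g)\cap Q$ is a graph in direction $i$, with area element $|\nabla g|/|\partial_ig|$. Summing over the active cubes, and noting that $N\le C$, proves (i). Monotonicity gives $|z(g)-z(f)|\le C\sup_\Gamma|g-f|$, which proves (ii).

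For (iii), $\wh f_{l_0}$ and its zero are known. Given $z(\wh f_{k-1})$, read the entries of level $k$ within distance $(C_0+4)r_k$ of it. They determine $\wh f_k$ on the ball of radius $4r_k$ about this point. By (ii), and since $s>1$, both $z(\wh f_{k-1})$ and $z(\wh f_k)$ are within $r_k$ of $z(f)$. So this ball contains $z(\wh f_k)$ and the ball of radius $3r_k$ about $z(f)$. If no unique zero is found, we stop. In all cases the cost is at most $C\sum_{k\le l}K_k\le Cr_l^{-2s}$.

For the last claim, the conditional law of the segment given the table has density at most $C$ with respect to a fixed finite measure. This measure is the sum, over all cubes meeting $B_3$ and all $d$ directions, of Lebesgue measure on a face. For a fixed segment on which $f$ is strictly monotone, the point $z(f)$ is not random. So $\zeta_l(z(f))-1$ is the maximum modulus of boundedly many centered normal variables of variance at most one, and all its moments are bounded. \hfill$\square$

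\bigskip
\noindent{\bf Proof of Theorem~\ref{upper}}

Throughout, $A=C\{\zeta_l(z(f))+\zeta_{l'}(z(f))\}$, and moments are taken on the event $\mathcal E$. By Lemma~\ref{segment}, all moments of $A$ on retained segments are bounded.

\emph{Dyadic increments.} Let $l'=l+1$. By Lemma~\ref{segment}(ii), all points $z(g_t)$ are within $r_{l'}$ of $z(f)$. So by Lemma~\ref{segment}(iii), $Z_l$ can be computed with $Cr_l^{-2s}$ queries. At these points Lemma~\ref{approx} gives $|v|\le Ar_l^s$ and the hypothesis of (V1) with $r=r_l$. Together with (\ref{var}) and Lemma~\ref{segment}(i), this yields
\begin{equation}\label{incr}
\E(Z_l\mid\text{table})=I(\wh f_{l+1})-I(\wh f_l)\ \text{ on }\mathcal E,\qquad \E(Z_l^2\mathbf 1_{\mathcal E})\le Cr_l^{2\beta}.
\end{equation}

\emph{Error at the last level.} The argument for (\ref{incr}) also applies to the pairs $(f_{l_1},\wh f_{l_1})$ and $(f_l,f_{l+1})$, $l\ge l_0$. By Jensen's inequality it gives
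\[
\E[\{I(\wh f_{l_1})-I(f_{l_1})\}^2\mathbf 1_{\mathcal E}]\le Cr_{l_1}^{2\beta},\qquad |I(f_{l+1})-I(f_l)|\le Cr_l^\beta .
\]
Since $f_l\to f$ in $C^2(B_4)$, we have $I(f_l)\to I(f)$. Summing the geometric series,
\begin{equation}\label{bias}
\E[\{I(\wh f_{l_1})-I(f)\}^2\mathbf 1_{\mathcal E}]\le Cr_{l_1}^{2\beta}\le Cn^{-\beta/s}.
\end{equation}
In the same way $|I(f)|\le|I(f_{l_0})|+C$, which is at most $n^{C_1}$ by Lemma~\ref{approx} if $C_1$ is large. So truncation does not increase the error, and $\mathcal E^c$ contributes $o(1/n)$ to the mean squared error.

(i) The number of queries is at most $Cn+C\sum_l(a_ln+r_l^{-2s})\le Cn$. Given the table, the copies of the $Z_l$ are independent. By (\ref{incr}), on $\mathcal E$ the estimator before truncation has conditional mean $I(\wh f_{l_1})$, and its expected conditional variance is at most
\[
\frac Cn\sum_{l=l_0}^{l_1-1}\frac{r_l^{2\beta-2s}}{a_l}.
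\]
If $\beta<s$, the summand equals $r_{l_1}^{2\beta-2s}2^{-(s-\beta)(l_1-l)}$, so this is at most $Cn^{-\beta/s}$. If $\beta=s$, it is at most $Cl_1^2/n$. Combining with (\ref{bias}) proves (i).

(ii) The number of steps is bounded, because $\kappa>1$ and $l_1/l_0$ is bounded. In each step $r_{l'}\ge r_l^\kappa\ge r_l^2$. Since $\kappa<s$, Lemma~\ref{segment}(ii) again places all $z(g_t)$ within $r_{l'}$ of $z(f)$. Hence $Z_l'$ costs at most $Cr_l^{-2s}$ queries and $Z_l''$ at most $Cr_{l'}^{-2s}$. The total is at most $Cn$.

On $\M(\wh f_l)$ we have $v=\wh f_{l'}$. By Taylor's formula and (\ref{var}),
\[
I(\wh f_{l'})-I(\wh f_l)=\int_{\M(\wh f_l)}w(\wh f_l)\{f+(\wh f_{l'}-f)\}\dH+\int_0^1(1-t)\int_{\M(g_t)}q(g_t,v)\dH\,dt .
\]
The fresh averages are unbiased for $f(z(\wh f_l))$. So on $\mathcal E$ the right side equals $\E(Z_l'+Z_l''\mid\text{table})$.

At the point $z(\wh f_l)$, condition (V1) with $\beta=s$ gives $|w(\wh f_l)|\le CA^p$. At the same point
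\[
|f|=|f-\wh f_l|\le Ar_l^s,\qquad|\wh f_{l'}-f|\le Ar_{l'}^s ,
\]
and the fresh averages have variances at most $r_l^{2s}$ and $r_{l'}^{2s}$. At $z(g_t)$, Lemma~\ref{approx} and $r_{l'}\ge r_l^2$ give the hypothesis of (V2) with $r=r_l$. Hence
\[
|q(g_t,v)|\le CA^pr_l^{\beta'}\le CA^pr_l^{\kappa s}\le CA^pr_{l'}^s .
\]
Therefore $\E(Z_l'^2\mathbf 1_{\mathcal E})\le Cr_l^{2s}$ and $\E(Z_l''^2\mathbf 1_{\mathcal E})\le Cr_{l'}^{2s}$. Each of the boundedly many averages thus has expected conditional variance at most $C/n$. Combining with (\ref{bias}) proves (ii). \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem~\ref{lower}}

Suppose $f,\tilde f\in\mathcal F(s,L)$ and $\|f-\tilde f\|_\infty\le n^{-1/2}$. By the chain rule, the Kullback--Leibler divergence between the laws of the data is $\frac12\E\sum_i(f-\tilde f)(X_i)^2\le\frac12$, for every design. The two-point bound (Tsybakov, 2009, Chapter~2) gives, for any functional $I$,
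\begin{equation}\label{twopt}
R_n(I)\ge c\,|I(f)-I(\tilde f)|.
\end{equation}

Write $x=(x',x_d)$. Fix a smooth $f_*$, constant outside a compact set, that satisfies (F2) for some $L$ and equals $x_d$ for $|x'|\le1$, $|x_d|\le\delta$, where $\delta>0$. A defining function of a smooth convex body with a flat face will do. Let $\chi$ be a cutoff supported in $(-\delta,\delta)$ and equal to one near zero. For $u$ supported in $\{|x'|<1\}$ put $f^u=f_*-u(x')\chi(x_d)$. If $\|u\|_s$ is bounded and $\|u\|_{C^1}$ is small, then $f^u\in\mathcal F(s,L_0)$ for a suitable $L_0$, and its level set is obtained by replacing the flat piece with the graph of $u$. By (\ref{first}),
\[
W_j(f^u)-W_j(f_*)=j\int_0^1\!\!\int\sigma_j(S_{tu})\,u\,dx'\,dt,\qquad S_u=-D\Big(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big).
\]

Let $\psi$ be a nonzero smooth radial function on $\R^{d-1}$ with values in $[0,1]$, nonincreasing in the radius $\varrho$ and supported in $\{\varrho<1/2\}$. Let $u_r=r^s\sum_k\psi(x'/r-k)$, where $k$ runs over the $N_r\asymp r^{1-d}$ lattice points with $|rk|\le1/2$. Then $\|u_r\|_s\le C$ and $\|u_r\|_{C^1}=O(r^{s-1})$. Also $S_{tu_r}=-tD^2u_r+O(r^{2s-2}\,r^{s-2})$. Therefore, as $r\to0$,
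\[
W_j(f^{u_r})-W_j(f_*)=\frac{(-1)^jj}{j+1}\,N_rr^{d-1}\,r^{(j+1)s-2j}\Big\{\int\psi\,\sigma_j(D^2\psi)\,dx'+o(1)\Big\}.
\]
The eigenvalues of $D^2\psi$ are $\psi''$, and $\psi'/\varrho$ with multiplicity $d-2$. Hence
\[
\sigma_j(D^2\psi)=\frac1j\binom{d-2}{j-1}\varrho^{2-d}\big\{\varrho^{d-1-j}(\psi')^j\big\}' .
\]
After integration by parts, the integral in braces is a nonzero multiple of $\int\varrho^{d-1-j}(\psi')^{j+1}d\varrho$. This is nonzero because $\psi'$ has one sign. Taking $r=n^{-1/(2s)}$ in (\ref{twopt}) gives the second term of the maximum.

For the first term, fix a small $r$ for which $W_j(f^{u_r})\ne W_j(f_*)$. Divide the path $f^{tu_r}$, $0\le t\le1$, into $\lceil\sqrt n\rceil$ equal steps. In one of them $W_j$ changes by at least $cn^{-1/2}$, and (\ref{twopt}) applies. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem~\ref{critical}}

\emph{Step 1: reduction to one variable.} Write $x=(z,x'')\in\R\times\R^{d-1}$. Fix a smooth $f_\circ$, constant outside a compact set, that satisfies (F2) and equals $|x''|-1$ near the cylinder $\{-\frac15\le z\le\frac65,\ |x''|=1\}$. Consider
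\[
f=f_\circ-u(z)\chi(|x''|),
\]
where $u$ is supported in $(-\frac15,\frac65)$ and $\chi$, with $0\le\chi\le1$, is a cutoff equal to one near $1$. If $u$ is smooth, $|u''|\le2$ and $\|u\|_{C^1}$ is small, then $f\in\mathcal F(2,L_0)$. A query of $f$ can be simulated from one query of $u$ with unit noise variance, by multiplying by $\chi$ and adding independent noise. So we may assume that the data are $Y_t=u(z_t)+\xi_t$, $t\le n$. We condition on the auxiliary randomness, so that $z_t$ is a function of $Y_1,\dots,Y_{t-1}$.

The perturbed piece is a hypersurface of revolution with radius $1+u$. Its principal curvatures are $-u''(1+u'^2)^{-3/2}$, and $(1+u)^{-1}(1+u'^2)^{-1/2}$ with multiplicity $d-2$. Its area element is $|\mathbb S^{d-2}|(1+u)^{d-2}(1+u'^2)^{1/2}dz$. Integrating the term containing $u''$ by parts gives
\[
W_j(f)-W_j(f_\circ)=|\mathbb S^{d-2}|\binom{d-2}{j-1}\int\big\{(1+u)^{d-1-j}\Lambda(u')-1\big\}dz,
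\]
where
\[
\Lambda(p)=(1+p^2)^{1-j/2}+(j-1)\,p\int_0^p(1+y^2)^{-j/2}dy=1+\tfrac j2p^2+O(p^4).
\]
Hence, if $\int u=0$, there is a constant $c_j>0$ with
\begin{equation}\label{quad}
W_j(f)-W_j(f_\circ)=c_j\int u'^2\,dz+O(\|u\|_\infty^2+\|u'\|_\infty^4).
\end{equation}
The functions $u$ constructed below are only $C^{1,1}$. Mollifying them at scale $n^{-10}$ preserves $\int u$ and the bound on $u''$. It changes $\int u'^2$ by $O(n^{-10})$ and the law of the data by $o(1)$ in total variation. We therefore suppress this step.

\medskip
\emph{Step 2: the priors.} Let $\ell=\log n$, and let $\lambda$ be the smallest power of $8$ that exceeds $\ell^3$. Put $h_k=\lambda^{1-k}/\lceil n^{1/5}\rceil$, and let $J$ be the largest $k$ with $h_k\ge n^{-6/25}$. Then $J\asymp\ell/\log\ell$. For $k\le J$, the \emph{cells} of generation $k$ are the intervals of length $h_k$ that partition $[0,1)$. A quantity indexed by a generation is also indexed by the cells of that generation.

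Let $\psi$ vanish outside $[0,1]$, with $\psi(0)=\psi'(0)=0$ and with $\psi''$ equal to $+1,-1,-1,+1$, $-1,+1,+1,-1$ on the successive eighths of $[0,1]$. This sign pattern is orthogonal to quadratic polynomials. So $\psi(1)=\psi'(1)=0$ and $\int\psi=0$. Also $|\psi|,|\psi'|\le1$. For a cell $c$ let $\psi_c$ be $\psi$ rescaled to $c$, and let $s_c=h_c^2\psi_c''$. Then $s_c$ is constant, equal to $\pm1$, on each cell of a later generation inside $c$.

Set
\[
a=\frac1{2\sqrt J},\qquad b=\ell^{-3},\qquad\gamma=\frac{\gamma_0}{\sqrt n},\qquad\theta_c=\frac{\gamma}{h_c^2}\le n^{-1/50},
\]
where $\gamma_0\le1$ is a small constant. For $\tau\in[0,1]$, give each cell a uniform sign $\varepsilon_c$ and an amplitude $\alpha_c=\tau\theta_c+\eta_c$ with $\eta_c\sim N(0,b^2)$, all independent.

If $c$ has ancestors $c_1\supset\dots\supset c_{k-1}$, let $\iota_c=1$ when all partial sums of $a\sum_i\varepsilon_{c_i}s_{c_i}$ have modulus at most one on $c$, and let $\iota_c=0$ otherwise. By Kolmogorov's inequality, $\mathbb P(\iota_c=1)\ge1-Ja^2=3/4$. Define
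\[
A_c=\iota_c\varepsilon_c\psi_c,\qquad u=\sum_ch_c^2\,(a+\alpha_c)A_c .
\]
Let $\mathcal A=\{\max_c|\eta_c|\le\ell^{-2}\}$, so that $\mathbb P(\mathcal A^c)\le ne^{-\ell^2/2}$. On $\mathcal A$ we have $a+|\alpha_c|\le1$, and by the stopping rule $|u''|\le1+a+J(\ell^{-2}+n^{-1/50})\le2$. Moreover $\|u\|_\infty\le2h_1^2$ and $\|u'\|_\infty\le2h_1$. So the corresponding $f$ belongs to the class, and the error term in (\ref{quad}) is $O(n^{-4/5})$.

\medskip
\emph{Step 3: separation.} If $c'$ is a proper subcell of $c$, then $\int\psi_c'\psi_{c'}'=-\int\psi_c''\psi_{c'}=0$. Thus
\[
\int u'^2=\Xi\int\psi'^2,\qquad\Xi=\sum_c\iota_ch_c^3(a+\alpha_c)^2 .
\]
Since $\iota_c$ is independent of $\alpha_c$, and the lengths of the cells of each generation sum to one,
\[
\E_{\tau=1}\Xi-\E_{\tau=0}\Xi\ \ge\ \tfrac34\sum_ch_c^3\cdot2a\theta_c=\tfrac34\gamma\sqrt J .
\]
The variable $\Xi$ is a sum of $1/h_1$ independent terms, one for each cell of the first generation, and each term has $L^2$ norm at most $Ch_1^3$. So $\operatorname{Var}_\tau\Xi\le Ch_1^5\le C/n$. By (\ref{quad}), under the priors with $\tau=0$ and $\tau=1$, $W_j(f)$ lies within $O_p(n^{-1/2})$ of two constants that differ by at least $c\gamma\sqrt J$.

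\medskip
\emph{Step 4: decomposition of the score.} Let $P_\tau$ be the marginal law of the data $\mathcal Y=(Y_1,\dots,Y_n)$. Its score with respect to $\tau$ is
\[
\mathcal S=\E\Big(\sum_c\theta_c\eta_c/b^2\ \Big|\ \mathcal Y\Big).
\]
We shall prove that, for every design and every $\tau\in[0,1]$,
\begin{equation}\label{fisher}
\E\mathcal S^2\le Cn\gamma^2 .
\end{equation}

The \emph{rank} of query $t$ in a cell $c\ni z_t$ is the number of $i\le t$ with $z_i\in c$. The rank of a given query does not increase from one generation to the next. Put
\[
m_k=\lfloor h_k^{-4}\ell^{-4}\rfloor,\qquad\bar m_k=\lceil h_k^{-4}b^{-2}\rceil .
\]
By the choice of $\lambda$, we have $\bar m_k\le m_{k+1}$ and $2\bar m_k\le\bar m_{k+1}$. Let $T_c$ be the time of the query of rank $\bar m_c$ in $c$, with $T_c=\infty$ if there is none. Call $c$ \emph{heavy} if $T_c\le n$.

Regard $\xi_i=Y_i-u(z_i)$ as a function of the data and the latent variables, and define
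\[
G_c(t)=\frac{\theta_c\eta_c}{b^2}-\gamma\sum_{i\le t}A_c(z_i)\xi_i .
\]
Since $\theta_ch_c^2=\gamma$, this is $-\theta_c$ times the derivative in $\alpha_c$ of the log joint density of the latent variables and $Y_1,\dots,Y_t$. Let $F$ be a polynomial in the amplitudes whose coefficients depend on the signs and on $Y_1,\dots,Y_t$. Integration by parts in $\alpha_c$ gives
\begin{equation}\label{ibp}
\E\{G_c(t)F\mid Y_1,\dots,Y_t\}=\theta_c\,\E\{\partial F/\partial\alpha_c\mid Y_1,\dots,Y_t\}.
\end{equation}

Write $\theta_c\eta_c/b^2=G_c(T_c\wedge n)+\gamma\sum_{i\le T_c\wedge n}A_c(z_i)\xi_i$. By (\ref{ibp}) with $F=1$, the term $G_c(n)\mathbf 1\{T_c>n\}$ has conditional mean zero given $\mathcal Y$. Therefore
\begin{equation}\label{split}
\mathcal S=\E\Big(G+U+\sum_{k=1}^JV_k\ \Big|\ \mathcal Y\Big),\qquad G=\sum_{c\text{ heavy}}G_c(T_c).
\end{equation}
Here $U$ is the sum of $\gamma A_c(z_t)\xi_t$ over all pairs $(c,t)$ for which the rank of $t$ in $c$ lies in $(m_c,\bar m_c]$. The variable $V_k$ is the same sum over the pairs with $c$ in generation $k$ and rank at most $m_k$.

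\medskip
\emph{Step 5: the term $U$.} A query of rank at most $\bar m_k$ in generation $k$ has rank at most $m_{k'}$ in every generation $k'>k$. So each $t$ occurs at most once in $U$. As $\xi_t$ is independent of the latent variables and the past, $\E U^2\le n\gamma^2$.

\medskip
\emph{Step 6: the term $G$.} Let $H_k$ be the number of heavy cells in generation $k$. To each such cell assign its queries with rank in $(\bar m_k/2,\bar m_k]$. Since $2\bar m_k\le\bar m_{k+1}$, no query is assigned twice. Hence
\begin{equation}\label{budget}
\sum_kH_k\bar m_k\le2n .
\end{equation}
On the event $\{T_c\le T_{c'}=t\}$, apply (\ref{ibp}) to $G_{c'}(t)$ with $F=G_c(T_c)$. Do the same with the roles exchanged when $T_{c'}<T_c$. Summing over $t$ and over pairs of cells gives
\[
\E G^2=\E\sum_{c,c'\text{ heavy}}\Big\{\mathbf 1\{c=c'\}\frac{\theta_c^2}{b^2}+\gamma^2\sum_{i\le T_c\wedge T_{c'}}A_c(z_i)A_{c'}(z_i)\Big\}.
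\]
We have $\theta_c^2/b^2\le\gamma^2\bar m_c$. The inner sum vanishes unless the two cells are nested. In that case it is at most the smaller of $\bar m_c$ and $\bar m_{c'}$ in modulus. Each cell has one ancestor in each earlier generation, and $\sum_{k'<k}\bar m_{k'}\le\bar m_k$. So by (\ref{budget}),
\[
\E G^2\le4\gamma^2\,\E\sum_kH_k\bar m_k\le8n\gamma^2 .
\]

\emph{Step 7: the terms $V_k$.} Fix $k$. Let $\mathcal G$ be generated by the latent variables of the generations before $k$, and let $\mathcal G_t$ be generated by $\mathcal G$ and $Y_1,\dots,Y_t$. For a cell $c$ of generation $k$, let $u_c$ be the part of $u$ contributed by $c$ and its subcells. For $z_t\in c$, the variable $\tilde Y_t=u_c(z_t)+\xi_t$ is $\mathcal G_t$-measurable. Given $\mathcal G$, the likelihood factorizes over the cells of generation $k$. So the families of latent variables inside different cells are independent given $\mathcal G_t$, and the conditional law of a family changes only when its cell is queried.

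Let $V_c(t)$ be the part of $V_k$ due to $c$ up to time $t$. It is a martingale in the filtration that includes all latent variables. Hence $X_c(t)=\E\{V_c(t)\mid\mathcal G_t\}$ is a $\mathcal G_t$-martingale. Its increment vanishes unless $z_t\in c$, which is a predictable event. These martingales are therefore orthogonal, and
\begin{equation}\label{orth}
\E\{\E(V_k\mid\mathcal Y)\}^2\le\E\{\E(V_k\mid\mathcal G_n)\}^2=\sum_c\E X_c(n)^2 .
\end{equation}
Let $\sum'$ denote summation over the queries of rank at most $m_k$ in $c$. Since $\iota_c$ is $\mathcal G$-measurable,
\begin{equation}\label{Xc}
X_c(n)=\gamma\,\iota_c\,\E(\varepsilon_c\mid\mathcal G_n)\sum\nolimits'\psi_c(z_t)\tilde Y_t-\gamma\,\E\Big\{\sum\nolimits'A_c(z_t)u_c(z_t)\ \Big|\ \mathcal G_n\Big\}.
\end{equation}

Put $\Delta_c=\E\sum_{t:z_t\in c}u_c(z_t)^2$. By Jensen's and the Cauchy--Schwarz inequalities, the last term of (\ref{Xc}) has second moment at most $\gamma^2m_k\Delta_c$.

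Next consider the mutual information between $\varepsilon_c$ and $\mathcal Y$ given $\mathcal G$. By independence, it is at most the mutual information between the family of $c$ and $\mathcal Y$ given all other latent variables. This in turn is at most the expected divergence between the laws of the data under $u$ and under $u-u_c$, which is $\Delta_c/2$. Pinsker's inequality then gives
\[
\E\{\E(\varepsilon_c\mid\mathcal G_n)\}^2\le\Delta_c .
\]

On $\mathcal A$ we have $|u_c|\le2h_k^2$. The Gaussian martingale inequality gives $|\sum'\psi_c(z_t)\xi_t|\le\ell\sqrt{m_k}$ for all $c$, outside an event of probability at most $2ne^{-\ell^2/2}$. When both bounds hold, $m_kh_k^4\le1$ implies $|\sum'\psi_c(z_t)\tilde Y_t|\le2\ell\sqrt{m_k}$. All variables in (\ref{Xc}) have fourth moments bounded by a power of $n$. So by the Cauchy--Schwarz inequality, the exceptional events contribute less than any power of $n$.

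Up to such contributions, $\E X_c(n)^2\le C\gamma^2\ell^2m_k\Delta_c$ and $\sum_c\Delta_c\le4h_k^4n$. By (\ref{orth}) and the definition of $m_k$,
\[
\E\{\E(V_k\mid\mathcal Y)\}^2\le Cn\gamma^2\ell^{-2}.
\]
Since $J\le\ell$, Steps 5--7 and the triangle inequality in (\ref{split}) prove (\ref{fisher}).

\medskip
\emph{Step 8: conclusion.} The total variation distance between $P_0$ and $P_1$ is at most $\frac12\int_0^1(\E_\tau\mathcal S^2)^{1/2}d\tau\le C\gamma_0$. Choose $\gamma_0$ so that this is at most $1/2$. Suppose that $R_n(W_j)=o(\gamma\sqrt J)$ along a subsequence. By Steps 2 and 3, comparing a nearly minimax estimator with the midpoint of the two constants would give a test of $P_0$ against $P_1$ whose error probabilities both tend to zero. This contradicts the bound on the total variation. Hence $R_n(W_j)\ge c(J/n)^{1/2}$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem~\ref{willmore}}

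By (\ref{reilly}) with $j=1$, the first formula in (\ref{var}) holds with
\[
w(g)=\frac{2\Delta_\M\sigma_1+2\sigma_1|S|^2-\sigma_1^3}{|\nabla g|}.
\]
Extend this expression off $\M(g)$ by using the level sets of $g$. It is a sum of terms of the forms $D^4g$, $D^3g\otimes D^2g$ and $(D^2g)^{\otimes3}$, contracted with coefficients that are smooth functions of $\nabla g\ne0$, homogeneous of negative degree. For $s>2$ this gives (V1) with $\beta=\min\{s,2s-4\}$.

The transport formula for integrals over a moving hypersurface gives the second formula in (\ref{var}), with
\[
q=(\partial_t+\varphi\,\partial_\nu+\varphi\sigma_1)\{w(g_t)v\},\qquad\varphi=-v/|\nabla g_t|.
\]
Let $s>4$. Under the hypothesis of (V2), the derivatives of $g$ of orders one to four are at most $2A$, and $|D^5g|\le2Ar^{-2}$. Hence
\[
|q|\le CA^p\Big\{|v|\sum_{k\le4}|D^kv|+v^2|D^5g|\Big\}\le CA^{p+3}r^{2s-4},
\]
and (V2) holds with $\beta'=2s-4>s$. The upper bounds now follow from Theorem~\ref{upper}.

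For the lower bounds, take the functions $u_r$ from the proof of Theorem~\ref{lower}. The flat piece contributes nothing to $\mathscr W(f_*)$, so
\[
\mathscr W(f^{u_r})-\mathscr W(f_*)=N_rr^{d-1}\,r^{2s-4}\Big\{\int(\Delta\psi)^2dx'+o(1)\Big\}.
\]
With $r=n^{-1/(2s)}$, (\ref{twopt}) gives $R_n(\mathscr W)\ge cn^{-(s-2)/s}$. The last paragraph of that proof gives $R_n(\mathscr W)\ge cn^{-1/2}$. \hfill$\square$

\section*{References}
\begin{description}
\itemsep0em
\item Arias-Castro, E. and Rodr\'iguez-Casal, A. (2017). On estimating the perimeter using the alpha-shape. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 53} 1051--1068.
\item Baer, E. and Jerison, D. (2015). Optimal function spaces for continuity of the Hessian determinant as a distribution. {\em J. Funct. Anal.} {\bf 269} 1482--1514.
\item Bect, J., Ginsbourger, D., Li, L., Picheny, V. and Vazquez, E. (2012). Sequential design of computer experiments for the estimation of a probability of failure. {\em Stat. Comput.} {\bf 22} 773--793.
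\item Belitser, E., Ghosal, S. and van Zanten, H. (2012). Optimal two-stage procedures for estimating location and size of the maximum of a multivariate regression function. {\em Ann. Statist.} {\bf 40} 2850--2876.
\item Castro, R. M. and Nowak, R. D. (2008). Minimax bounds for active learning. {\em IEEE Trans. Inform. Theory} {\bf 54} 2339--2353.
\item Chen, X. and Gao, W. Y. (2026). Thin sets are not equally thin: minimax learning of submanifold integrals. {\em arXiv:2507.12673}.
\item Cuevas, A., Fraiman, R. and Rodr\'iguez-Casal, A. (2007). A nonparametric approach to the estimation of lengths and surface areas. {\em Ann. Statist.} {\bf 35} 1031--1051.
\item Giles, M. B. (2008). Multilevel Monte Carlo path simulation. {\em Oper. Res.} {\bf 56} 607--617.
\item Heinrich, S. (2001). Multilevel Monte Carlo methods. In {\em Large-Scale Scientific Computing}, Lecture Notes in Computer Science {\bf 2179} 58--67. Springer.
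\item Jim\'enez, R. and Yukich, J. E. (2011). Nonparametric estimation of surface integrals. {\em Ann. Statist.} {\bf 39} 232--260.
\item Kerscher, M. (2000). Statistical analysis of large-scale structure in the Universe. In {\em Statistical Physics and Spatial Statistics}, Lecture Notes in Physics {\bf 554}. Springer.
\item Lee, J. C. H. and Valiant, P. (2021). Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins. In {\em Proc. ACM-SIAM Symposium on Discrete Algorithms}.
\item Lyu, X., Binois, M. and Ludkovski, M. (2021). Evaluating Gaussian process metamodels and sequential designs for noisy level set estimation. {\em Stat. Comput.} {\bf 31}. {\em arXiv:1807.06712}.
\item Nguyen, S. P. (2026). Where curvature matters in adaptive estimation of nested expectations. {\em arXiv:2612.50848}.
\item Polyak, B. T. and Tsybakov, A. B. (1990). Optimal order of accuracy of search algorithms in stochastic optimization. {\em Problems Inform. Transmission} {\bf 26} 126--133.
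\item Qiao, W. (2021). Nonparametric estimation of surface integrals on level sets. {\em Bernoulli} {\bf 27} 155--191. Preprint version {\em arXiv:1804.03601}.
\item Reilly, R. C. (1973). Variational properties of functions of the mean curvatures for hypersurfaces in space forms. {\em J. Differential Geom.} {\bf 8} 465--477.
\item Tsybakov, A. B. (2009). {\em Introduction to Nonparametric Estimation}. Springer, New York.
\end{description}
\end{document}
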